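# Crystalline Ground States of the Sine and Cosine Models at Every Size

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the ground state energy per spin of the sine and cosine spin glasses tends to zero as the number of spins tends to infinity, with no arithmetic condition on that number. Such crystalline states were known only for special sizes and were expected to be absent for generic ones. It follows that for $T\le T_C\simeq0.71$ the equilibrium free energy of these models lies strictly below that of the random orthogonal model.

## 1 Introduction

In [1] Marinari, Parisi and Ritort introduced two spin systems which behave like glasses although they contain no disorder. In the normalization of [2] they have the Hamiltonian

$$H(\sigma)=\sum_{x=1}^N\Big(\sum_{y=1}^N J_{xy}\sigma_y-\sigma_x\Big)^2,\qquad \sigma_x=\pm1. \tag{1}$$

The *sine model* and the *cosine model* correspond respectively to

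$$J_{xy}=\frac{2}{\sqrt{2N+1}}\sin\frac{2\pi xy}{2N+1},\qquad J_{xy}=\frac{2}{\sqrt{2N+1}}\cos\frac{2\pi xy}{2N+1}.$$

When $2N+1$ is prime and $N$ has the right parity, the Legendre symbol gives a *crystal*, a configuration of zero energy density. For generic $N$, the numerical evidence of [1] suggested that there is no crystal. The ground state energy density appeared instead to approach $0.063$, the value found when $J$ is a random symmetric orthogonal matrix.

We will show that the crystal always exists. Write $e(t)=e^{2\pi it}$. For a function $f$ on a finite set, let $\|f\|^2$ be the average of $|f|^2$. On $\mathbb Z_M$ consider the unitary Fourier transform

$$(Ff)(y)=M^{-1/2}\sum_x f(x)\,e(-xy/M).$$

Fix one of its eigenvalues $\lambda\in\{1,-1,i,-i\}$ and put $\eta=\lambda^2$. Let $\Sigma_M$ be the set of functions with $\sigma(-x)=\eta\sigma(x)$ which equal $\pm1$ where $2x\ne0$ and vanish where $2x=0$.

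**Theorem.** *For each of the four values of $\lambda$, as $M\to\infty$ through all the integers,*

$$\min_{\sigma\in\Sigma_M}\|F\sigma-\lambda\sigma\|\longrightarrow0. \tag{2}$$

Take $M=2N+1$, with $\lambda=-i$ for the sine model and $\lambda=1$ for the cosine model. The restriction of $\sigma\in\Sigma_M$ to $\{1,\dots,N\}$ has energy at most $\frac M2\|F\sigma-\lambda\sigma\|^2$. In both models, therefore,

$$\lim_{N\to\infty}\frac1N\min_\sigma H(\sigma)=0. \tag{3}$$

The other two eigenvalues give the same result for $-J$. Taking $M=N$ and filling the one or two empty sites arbitrarily covers the unfolded Hamiltonians written in the introduction of [1].

In section 2 we recall what is known and explain the idea. In section 3 we solve an auxiliary model. In section 4 we build a finite family of configurations which is almost invariant under $F$. In section 5 we embed the auxiliary model in the Fourier transform, and in section 6 we prove the theorem. In section 7 we compare with the disordered model, and section 8 contains our conclusions. Two technical computations are left to the appendix.

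## 2 The Genesis of Our Construction

The earlier crystals are real multiplicative characters. Borsari, Graffi and Unguendoli [3] used Jacobi symbols to extend the construction of [1] to the case where $2N+1\equiv3\pmod 4$ is a product of a fixed number of distinct primes of comparable size. This method fails when $2N+1$ has a small factor, since the character then vanishes on a finite fraction of the sites.

It also fails when the parity is wrong. For primes $2N+1\equiv1\pmod4$ it is argued in [3] that the sine model has no configuration of exactly zero energy, and this is read as support for the disappearance of the crystal suggested in [1, 2]. Equation (3) shows that such an obstruction does not affect the energy density.

OpenAI [4] has recently constructed sign sequences of every large length whose Fourier transform has almost constant modulus. This does not give (2), where the phase of the transform is prescribed too and must reproduce the sequence itself. Like [4], we sample an auxiliary function along quadratic phases, a technique with a longer history [5], and we use the Pippenger–Spencer theorem [6].

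On the disordered side, the free energy of the random orthogonal model was established at high temperature in [7] and at all temperatures in [8]. Gorini, Jones, Kunisky and Pesenti [9] proved that, once the constant vector is projected out, the sine and cosine matrices have the same limiting diagrams as the random ones. We will see that this universality does not extend to the low temperature equilibrium.

Our idea is to look first for a *family* $w_1,\dots,w_K$ of configurations which $\lambda^{-1}F$ mixes by some orthogonal matrix $U$. We then form a single configuration by choosing, at each site, one member of the family and a sign. We arrange that $F$ acts on this choice in a way which undoes $U$.

We will often use the square wave

$$\mathrm{sq}(t)=\mathrm{sign}\cos2\pi t=\sum_{k\ \mathrm{odd}}c_k\,e(kt),\qquad c_k=c_{-k}\in\mathbb R,\qquad\sum_k c_k^2=1,$$

with $\mathrm{sign}\,0=1$.

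We also need sets which are almost invariant under multiplication (Følner sets). Let $\Phi$ consist of the products $\prod_\ell \ell^{\nu_\ell}$ over the odd primes $\ell\le P$, with $0\le\nu_\ell<P$. For each fixed odd $k$,

$$\delta_k:=1-\frac{\#(\Phi\cap|k|\Phi)}{\#\Phi}\longrightarrow0\qquad(P\to\infty). \tag{4}$$

## 3 The Auxiliary Model

Let $Q(\xi)=\sum_{i\le j}q_{ij}\xi_i\xi_j$, with $q_{ij}\in\{0,1\}$, be a quadratic form on $\mathbb F_2^n$. Let $A_Q$ be the orthogonal operator which multiplies the character $t\mapsto(-1)^{\xi\cdot t}$ by $(-1)^{Q(\xi)}$. It acts on vector valued functions componentwise. Let $\mathbf e_1,\dots,\mathbf e_K$ be the standard basis of $\mathbb R^K$.

**Proposition A.** *Let $K\ge8$ be even, let $U$ be any real symmetric orthogonal $K\times K$ matrix, and let $\delta>0$. There exist $n$, $Q$ and $v:\mathbb F_2^n\to\{\pm\mathbf e_1,\dots,\pm\mathbf e_K\}$ such that*

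$$\|A_Qv-Uv\|\le\delta,$$

*and, for each $j$, $v=\pm\mathbf e_j$ on a fraction at most $2/K$ of the points.*

Call a function from a finite $\mathbb F_2$-vector space to $\mathbb R^K$ *adapted* if each of its Fourier coefficients lies in one of the two eigenspaces of $U$. Multiplication by a scalar preserves this property. So do the following two operations.

(i) Transport a function by an injective affine map into a larger space, and extend it by zero. Each new Fourier coefficient is a multiple of an old one.

(ii) Given adapted functions $f_1,\dots,f_m$ on $G$, form $\sum_i(-1)^{y_i}f_i(t)$ on $G\times\mathbb F_2^m$. The terms have disjoint spectra. This is the device behind the Maiorana–McFarland construction of bent functions.

The *law* of a function is the distribution of its value at a uniform point. The distance between two laws is the least root mean square distance between coupled samples. Let $\mathcal A$ be the closure of the set of laws of adapted functions.

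### Adding two laws

We first prove the following rule.

*Let $(X,Y)$ take finitely many values, with arbitrary dependence between $X$ and $Y$. Let $\epsilon,\epsilon'$ be uniform signs, independent of each other and of $(X,Y)$. If the laws of $X$ and $Y$ belong to $\mathcal A$, so does the law of $\epsilon X+\epsilon'Y$.*

Since $\mathcal A$ is closed, we may replace $X$ and $Y$ by nearby variables which have exactly the laws of adapted functions. Say $X$ has the law of $f:G\to\mathbb R^K$, with $d=\dim G\ge1$.

Attach an independent copy $(X_t,Y_t)$ of $(X,Y)$ to each $t\in\mathbb F_2^n$, and let $n\to\infty$. Call an injective affine map $\varphi:G\to\mathbb F_2^n$ *good* if $X_{\varphi(g)}=f(g)$ for all $g$, and call its image a *tile*. Put

$$p(a)=\Pr(X=a),\qquad p_*=\prod_{g\in G}p(f(g)).$$

Fix $t$ and condition on $X_t=a$. There are $|G|\,p(a)$ elements $g$ with $f(g)=a$. For each of them, $(1+o(1))2^{nd}$ injective affine maps send $g$ to $t$, and each is good with probability $p_*/p(a)$. The expected number of good maps through $t$ is thus

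$$(1+o(1))\,|G|\,p_*\,2^{nd},$$

whatever the value of $a$.

At most $|G|^22^{n(d-1)}$ affine maps pass through two given distinct points, so changing one other label changes the count by at most this amount. By the bounded differences inequality, a deviation larger than $2^{nd-n/4}$ has probability at most $2\exp(-c\,2^{n/2})$, with $c>0$ independent of $n$. We can therefore take a union bound over $t$.

Every tile comes from the same number of good maps, namely the number of affine symmetries of $f$. Hence, with probability tending to one, the tiles form a hypergraph of fixed edge size in which all degrees are $(1+o(1))D$ and all codegrees are $o(D)$, for some $D\to\infty$. The Pippenger–Spencer theorem [6] implies that such a hypergraph has disjoint edges covering all but a fraction $o(1)$ of its vertices.

The same holds for $Y$. Choose labels for which both tilings exist and the empirical law of $(X_t,Y_t)$ tends to that of $(X,Y)$. Give each tile $\Delta$ of the first tiling, and each tile $\Delta'$ of the second, its own new binary variable. By (i) and (ii), the function

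$$\sum_\Delta(-1)^{y_\Delta}X_t\,\mathbf 1_\Delta(t)+\sum_{\Delta'}(-1)^{y'_{\Delta'}}Y_t\,\mathbf 1_{\Delta'}(t)$$

is adapted. It is uniformly bounded and its law tends to that of $\epsilon X+\epsilon'Y$. This proves the rule.

### Rotating the basis

For an orthogonal matrix $O$ with columns $o_j$, let $\mu_O$ be the uniform law on $\{\pm o_1,\dots,\pm o_K\}$. We show that every $\mu_O$ belongs to $\mathcal A$.

This is true if the $o_j$ are eigenvectors of $U$: split a large space into $K$ nearly equal sets $B_j$ and apply (ii) to the functions $o_j\mathbf 1_{B_j}$.

Now let $\Gamma$ be the set of orthogonal matrices $O'$ such that, for all $O$, $\mu_O\in\mathcal A$ implies $\mu_{OO'}\in\mathcal A$. It is a closed subsemigroup of a compact group, hence a closed subgroup. It contains the signed permutations.

It also contains the block diagonal matrix $\mathsf h$ with blocks $\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. Indeed, let $j$ be a uniform index and $j^*$ its partner in the same block. Take $X=\pm o_j/\sqrt2$ and $Y=\pm o_{j^*}/\sqrt2$, with independent uniform signs. Both have a rescaled copy of $\mu_O$ as their law, while $\epsilon X+\epsilon'Y$ has law $\mu_{O\mathsf h}$.

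Three applications of $\mathsf h$, with permutations in between, send $\mathbf e_1$ to $(\mathbf e_1+\dots+\mathbf e_8)/\sqrt8$. So $\Gamma$ contains the reflections along both these vectors. Their product is a rotation by an angle $\theta$ with $2\cos\theta=-3/2$. This is not an algebraic integer, so the rotation has infinite order.

The Lie algebra of $\Gamma$ therefore contains an antisymmetric matrix $Z$ with some $Z_{ij}\ne0$. Averaging $d_id_j\,\mathsf dZ\mathsf d$ over the diagonal sign matrices $\mathsf d=\mathrm{diag}(d_1,\dots,d_K)$ isolates the generator of rotations in the $(i,j)$ plane. Permutations give all the other generators. Thus $\Gamma=O(K)$, and in particular $\mu_I\in\mathcal A$.

### Using Gauss sums

We now have an adapted function $v_0$, on some $\mathbb F_2^\ell$, whose law is within an arbitrarily small $\delta'$ of $\mu_I$. Multiplying by a new sign, we may assume it has mean zero. The eigenvalues attached to its Fourier coefficients form an uncontrolled pattern, which we must turn into a quadratic one. We use Gauss sums in characteristic two, as Schmidt [10] did to construct almost bent functions.

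Define a step function $\Theta$ on the torus $\mathbb T^\ell$ by substituting $\mathrm{sq}(t_i)$ for the $i$-th sign variable of $v_0$. It has the same law as $v_0$. Its Fourier coefficients are supported on the set $\Lambda$ of nonzero integer vectors whose nonzero entries are odd, and

$$\hat\Theta(k)=\hat\Theta(-k)=\hat v_0(k\bmod2)\prod_{k_i\ne0}c_{k_i}.$$

Hence $U\hat\Theta(k)=\kappa_k\hat\Theta(k)$, with $\kappa_k=\kappa_{-k}=\pm1$.

Let $q$ be a power of $2$. For multiplicative characters $\chi=(\chi_1,\dots,\chi_\ell)$ of $\mathbb F_q$, put

$$\chi^k=\prod_i\chi_i^{k_i},\qquad g(\chi^k)=q^{-1/2}\sum_{x\ne0}\chi^k(x)(-1)^{\mathrm{Tr}\,x}.$$

We use the following case of Theorem 1 of Rojas-León [11].

*If $k^{(1)},\dots,k^{(m)}\in\Lambda$ are distinct up to sign, and $\chi$ ranges over the tuples with all $\chi^{k^{(j)}}\ne1$, then $(g(\chi^{k^{(j)}}))_{j\le m}$ becomes equidistributed on the product of $m$ unit circles as $q\to\infty$.*

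The independence hypothesis of that theorem holds because proportional vectors in our list are, up to sign, distinct odd multiples of one primitive vector. This is the situation checked in Corollary 2 of [11].

For fixed $k\neq0$, the proportion of tuples with $\chi^k=1$ tends to zero. Also $g(\chi^{-k})=\overline{g(\chi^k)}$. By a diagonal argument we can choose tuples, along a sequence $q\to\infty$, such that

- $\chi^k\ne1$ eventually, for each $k\ne0$;
- $g(\chi^k)^2\to\kappa_k$, for each $k\in\Lambda$.

On $\mathbb F_q^2$ consider the orthogonal transform

$$(\mathcal Hf)(y,y')=q^{-1}\sum_{x,x'}(-1)^{\mathrm{Tr}(xy'+x'y)}f(x,x').$$

For $\chi^k\ne1$ the functions $m_k(x,x')=\chi^k(xx')$, set to zero on the axes, satisfy $\mathcal Hm_k=g(\chi^k)^2m_{-k}$.

Write $\chi_i(xx')=e(t_i)$ and set $V(x,x')=\Theta(t)$, again with zero on the axes. By Weyl's criterion $t$ becomes equidistributed, so the law of $V$ tends to that of $v_0$.

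If $\Theta'$ is a symmetric partial Fourier sum of $\Theta$, the corresponding function $V'=\sum\hat\Theta(k)m_k$ satisfies

$$\|V-V'\|\to\|\Theta-\Theta'\|_{L^2},\qquad\|\mathcal HV'-UV'\|\to0.$$

Taking longer and longer partial sums gives $\|\mathcal HV-UV\|\to0$.

Finally let $Q_0(x,x')=\mathrm{Tr}(xx')$. The bilinear form $B$ in the definition of $\mathcal H$ is nondegenerate and equals $Q_0(z+z')+Q_0(z)+Q_0(z')$. So $(-1)^{Q_0}\mathcal H(-1)^{Q_0}$ is convolution with $q^{-1}(-1)^{Q_0}$. Since $\sum_z(-1)^{Q_0(z)}=q$, it multiplies the character $(-1)^{B(\cdot,\zeta)}$ by $(-1)^{Q_0(\zeta)}$. It is thus an operator $A_Q$, and $v_1=(-1)^{Q_0}V$ satisfies $\|A_Qv_1-Uv_1\|\to0$.

Let $v$ be obtained by rounding $v_1$ to the nearest $\pm\mathbf e_j$. Then $\|v-v_1\|\le\delta'+o(1)$, so $\|A_Qv-Uv\|\le2\delta'+o(1)$. Distinct points $\pm\mathbf e_j$ are at distance at least $\sqrt2$, so by Markov's inequality each pair $\pm\mathbf e_j$ has frequency at most $1/K+2\delta'^2+o(1)$. Taking $\delta'$ small and $q$ large proves Proposition A.

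## 4 An Almost Invariant Family

For a function $a$ on $\mathbb R$, and real $r\ne0$ and $s$, define the *chirp*

$$\Psi[a;r,s](x)=\sum_{X\equiv x\ (\mathrm{mod}\,M)}a(X/M)\;e\Big(\frac{rX^2}{2M}+sX\Big).$$

We think of it as living on the line $\omega=ru+s$, where $u=X/M$ is the position and $\omega$ the frequency.

Let $a$ be a fixed step function of compact support, let $r$ be fixed, and let $s_M\to s$. We show in the appendix that

$$F\Psi[a;r,s_M]=e\Big(\frac{\mathrm{sign}\,r}8-\frac{Ms_M^2}{2r}\Big)\,\Psi\Big[a^*;-\frac1r,\frac{s_M}r\Big]+o(1), \tag{5}$$

where $a^*(u)=|r|^{-1/2}a((u-s)/r)$ and the error is measured in $\|\cdot\|$. Thus $F$ acts on lines as the quarter turn $\rho(u,\omega)=(\omega,-u)$.

Call a chirp *admissible* if $a$ is a step function of compact support, $r$ is a ratio of odd integers and $s$ is rational, all independent of $M$. Call a sequence $w=(w_M)$ *regular* if, for every $\delta>0$, some fixed finite linear combination of admissible chirps is within $\delta$ of $w_M$ for all large $M$.

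Let $R=F^2$ be the reflection $x\mapsto-x$, and put $S=\lambda^{-1}F$. On functions of parity $\eta$, $S$ is real, symmetric and orthogonal.

**Proposition B.** *For every $\varepsilon>0$ there are an even $K\ge8$ and regular sequences $w_1,\dots,w_K$, with values in $\Sigma_M$, with the following property. For all large $M$ there is a real symmetric orthogonal matrix $U_M$ such that*

$$\frac1K\sum_k\Big\|\sum_j(U_M)_{jk}\,Sw_j-w_k\Big\|^2\le\varepsilon^2. \tag{6}$$

We start from a random configuration. Choose $\alpha,\beta$ independently and uniformly in $\Phi$. Divide $[0,\frac12)$ into the $\alpha$ columns $I_j=[\frac j{2\alpha},\frac{j+1}{2\alpha})$. For each column choose, independently and uniformly,

$$r_j\in\Big\{\pm\frac\alpha\beta\Big\},\qquad s_j\in\frac1{2\beta}\mathbb Z\big/\mathbb Z,\qquad\phi_j\in[0,1).$$

Put $\theta_j(x)=r_jx^2/2M+s_jx$ and

$$w(x)=\mathrm{sq}\big(\theta_j(x)+\phi_j\big)\qquad\text{for }0<x<M/2,\ \ x/M\in I_j.$$

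Extend $w$ by parity to an element of $\Sigma_M$.

For fixed parameters this sequence is regular. Indeed, for $k\ne0$ the sum of $e(k\theta_j(x))$ over a column is $O(\sqrt M)$, by van der Corput's second derivative estimate. So $\theta_j$ is equidistributed modulo one, and partial Fourier sums of $\mathrm{sq}$ give the required approximations. For the reflected half we use $R\Psi[a;r,s]=\Psi[a(-\,\cdot);r,-s]$.

### The covariance

Let $C=\mathbb E\,|w\rangle\langle w|$. Averaging over the phases $\phi_j$ removes all cross terms, so

$$C=\sum_{k\ \mathrm{odd}}c_k^2\;\mathbb E_{\alpha,\beta}\,E^{(k)}_{\alpha,\beta},\qquad E^{(k)}_{\alpha,\beta}=\sum_j\mathbb E_{r_j,s_j}|g_{j,k}\rangle\langle g_{j,k}|.$$

Here $g_{j,k}$ is $e(k\theta_j)$, restricted to column $j$ and extended by parity. Each $E^{(k)}_{\alpha,\beta}$ is positive and has trace at most one. Write $E_{\alpha,\beta}=E^{(1)}_{\alpha,\beta}$ and $\bar E=\mathbb E_{\alpha,\beta}E_{\alpha,\beta}$.

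If $k$ divides $\beta$, the pair $(kr_j,ks_j)$ has the distribution prescribed for $(\alpha,\beta/|k|)$. Hence $E^{(k)}_{\alpha,\beta}=E_{\alpha,\beta/|k|}$. In the difference $C-\bar E$ the terms with $\beta\in\Phi\cap|k|\Phi$ therefore cancel, and in trace norm

$$\|C-\bar E\|_1\le2\sum_kc_k^2\,\delta_k. \tag{7}$$

By (4) this is as small as we like when $P$ is large, uniformly in $M$.

Next we show that $\bar E$ almost commutes with $F$. Cut the $(u,\omega)$ torus into $2\alpha$ columns and $2\beta$ rows. The choices of $(r_j,s_j)$ correspond exactly to the diagonals of the cells of column $j$. To a diagonal $c$, lying over the column $I$ on the line $\omega=ru+s$, attach

$$\Psi_c=\Psi[\sqrt{2\alpha}\,\mathbf 1_I;r,s].$$

An integer translation of the cell changes $\Psi_c$ only by a constant phase. For vertical translations this is clear, and for horizontal ones it follows by substituting $X+M$ for $X$.

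The rotation $\rho$ maps the diagonals of the $(\alpha,\beta)$ grid bijectively onto those of the $(\beta,\alpha)$ grid. Since $|r|^{-1/2}\sqrt{2\alpha}=\sqrt{2\beta}$, equation (5) says that $F\Psi_c$ equals $\Psi_{\rho c}$ up to a phase and $o(1)$.

Let $\Pi_c=|\tilde\Psi_c\rangle\langle\tilde\Psi_c|$, where $\tilde\Psi_c=(1+\eta R)\Psi_c$. In trace norm,

$$F\Pi_cF^*=\Pi_{\rho c}+o(1),\qquad\Pi_{\rho^2c}=R\Pi_cR+o(1)=\Pi_c+o(1).$$

Up to $o(1)$, $2E_{\alpha,\beta}$ is the average of $\Pi_c$ over the diagonals in the half $0\le u<\frac12$. Since $\rho^2$ exchanges the two halves, it is also the average over all the diagonals. Therefore $FE_{\alpha,\beta}F^*=E_{\beta,\alpha}+o(1)$. The distribution of $(\alpha,\beta)$ is symmetric, so

$$\|F\bar EF^*-\bar E\|_1\to0. \tag{8}$$

### A finite family

Round each $\phi_j$ down to a multiple of $1/m$. Each spin changes with probability at most $2/m$, so $C$ changes by at most $2\sqrt{8/m}$ in trace norm. There are now finitely many outcomes, with rational probabilities independent of $M$. List them with repetitions as $K_0\ge4$ equally likely regular sequences $w_j$.

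Let $W$ be the linear map with columns $w_j/\sqrt{K_0}$. Put $C_0=WW^T$ and $C_1=SC_0S$. By (7) and (8) we can choose $P$ and $m$ so that $\|C_0-C_1\|_1\le\varepsilon^2$ for all large $M$.

The remaining step is the real form of Uhlmann's argument on purifications [12]. The nonzero singular values of $W^TSW$ are those of $\sqrt{C_0}\sqrt{C_1}$. In Hilbert–Schmidt norm, therefore,

$$\begin{aligned}\min_{O\in O(K_0)}\|SW-WO\|_{HS}^2&=\mathrm{Tr}\,C_0+\mathrm{Tr}\,C_1-2\big\|\sqrt{C_0}\sqrt{C_1}\big\|_1\\&\le\big\|\sqrt{C_0}-\sqrt{C_1}\big\|_{HS}^2\le\|C_0-C_1\|_1.\end{aligned}$$

The last inequality is that of Powers and Størmer [13], valid for any two positive operators.

Since $S^2=1$, the minimizing $O$ also satisfies $\|SW-WO^T\|_{HS}\le\varepsilon$. Write the list twice, so that $K=2K_0$, and take

$$U_M=\begin{pmatrix}0&O\\O^T&0\end{pmatrix}.$$

This matrix is symmetric and orthogonal and satisfies (6), which proves Proposition B.

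## 5 Embedding the Auxiliary Model

We now show that on suitable products $F$ acts like $F\otimes A_Q$. No factorization of $M$ is needed.

**Proposition C.** *Fix finitely many regular sequences $w_j$, a quadratic form $Q$ on $\mathbb F_2^n$, and $\delta>0$. For all large $M$ there is a map $\tau:\mathbb Z_M\to\mathbb F_2^n$, with $\tau(-x)=\tau(x)$, such that for all $j$ and $\xi$*

$$\Big\|F\big(w_j\,(-1)^{\xi\cdot\tau}\big)-(-1)^{Q(\xi)}\,(Fw_j)\,(-1)^{\xi\cdot\tau}\Big\|\le\delta. \tag{9}$$

The expression inside the norm is linear in $w_j$, with operator norm at most $2$ whatever $\tau$ is. It is therefore enough to treat finitely many admissible chirps $f=\Psi[a;r,s]$.

Write each slope as $r=p/p'$, with $p,p'$ odd. Let $D$ be an odd common multiple of the numerators $p$. Choose a multiple $L$ of $D$ such that all the numbers $sL/r$ are integers.

Let $b\in L\mathbb Z$ with $b=o(M)$. Multiplying $f$ by $e(bx/M)$ replaces $s$ by $s+b/M$. Apply (5) with both values, and use that $b/r$ and $sb/r$ are integers. This gives

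$$F\big(e(bx/M)f\big)=e\Big(-\frac{b^2}{2rM}\Big)\,e\Big(\frac{(b/r)x}M\Big)\,Ff+o(1). \tag{10}$$

The modulation thus acquires a quadratic phase, and its frequency is divided by $r$. We will tune the first effect and neutralize the second.

### The quadratic phase

For $u\in[1,2]^n$ put $b_i=L\lfloor M^{2/3}u_i/L\rfloor$. Then $b_ib_j/M=M^{1/3}u_iu_j+o(1)$.

When $u$ is uniform, any nonzero real quadratic form in $u$ has an absolutely continuous law. By the Riemann–Lebesgue lemma and Weyl's criterion, the numbers $M^{1/3}u_i^2/2D$ and $M^{1/3}u_iu_j/D$, for $i<j$, become jointly equidistributed modulo one. We can therefore choose $u=u(M)$ so that

$$\frac{b_i^2}{2DM}\to\frac{q_{ii}}2,\qquad\frac{b_ib_j}{DM}\to\frac{q_{ij}}2\quad(i<j)\pmod1.$$

Each $D/r$ is an odd integer. For every fixed $k\in\mathbb Z^n$ and each of our slopes, it follows that

$$e\Big(-\frac{(\sum_ik_ib_i)^2}{2rM}\Big)\longrightarrow(-1)^{Q(k\bmod2)}. \tag{11}$$

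### The change of frequency

Let $\delta'>0$. In the appendix we construct an even step function $\psi:\mathbb T\to\{\pm1\}$ such that

$$\psi(t+\tfrac12)=-\psi(t)\ \text{ a.e.},\qquad\|\psi(p\,\cdot)-\psi(p'\,\cdot)\|_{L^2}\le\delta' \tag{12}$$

for each of our pairs $(p,p')$. Define the even map $\tau$ by

$$(-1)^{\tau_i(x)}=\psi(b_ix/M).$$

Let $\psi_0$ be a Fejér mean of $\psi$ with $\|\psi-\psi_0\|_{L^2}\le\delta'$. It is bounded by one and has only odd frequencies. So $\prod_{\xi_i=1}\psi_0(b_ix/M)$ is a fixed finite combination of modulations with frequencies $\sum_ik_ib_i$, where $k\equiv\xi\pmod2$. By (10) and (11),

$$F\Big(f\prod_{\xi_i=1}\psi_0\Big(\frac{b_ix}M\Big)\Big)=(-1)^{Q(\xi)}\,(Ff)\prod_{\xi_i=1}\psi_0\Big(\frac{(b_i/r)x}M\Big)+o(1). \tag{13}$$

The arguments of $\psi_0$ on the two sides are $pt_i$ and $p't_i$, where $t_i=(b_i/p)x/M$. As $x$ varies, $t_i$ is uniform on a subgroup of $\mathbb T$ of order at least $M/|b_i|$, so it becomes equidistributed.

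By (5), $f$ and $Ff$ are bounded pointwise by a constant $B_0$, up to errors $o(1)$ in norm. This constant depends only on the chirps.

In (13), replace $\psi_0$ by $\psi$ on both sides, and then $\psi(p't_i)$ by $\psi(pt_i)$ on the right, one factor at a time. The total error is at most $3nB_0\delta'+o(1)$. Choosing $\delta'$ small proves Proposition C.

## 6 The Ground State

Fix $\varepsilon>0$ and take the family given by Proposition B. Since $K$ is fixed, any sequence of sizes tending to infinity has a subsequence along which $U_M$ tends to a symmetric orthogonal matrix $U$. Along it, for large $M$, the errors $d_k=\sum_jU_{jk}Sw_j-w_k$ satisfy

$$\frac1K\sum_k\|d_k\|^2\le4\varepsilon^2.$$

Apply Proposition A to $U$ with $\delta=\varepsilon/\sqrt K$, obtaining $n$, $Q$ and $v=(v_1,\dots,v_K)$. Then apply Proposition C with $\delta=\varepsilon/(K2^n)$, obtaining $\tau$. For $z\in\mathbb F_2^n$ define

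$$\sigma_z(x)=\sum_{j=1}^Kw_j(x)\,v_j(\tau(x)+z).$$

At each site exactly one $v_j$ is nonzero, and it equals $\pm1$. Since $\tau$ is even, $\sigma_z\in\Sigma_M$. We have the identity

$$\begin{aligned}S\sigma_z-\sigma_z={}&\Big[S\sigma_z-\sum_j(Sw_j)\,(A_Qv_j)(\tau+z)\Big]\\&+\sum_j(Sw_j)\,(A_Qv-Uv)_j(\tau+z)\\&+\sum_kd_k\,v_k(\tau+z).\end{aligned}$$

For the first line, expand each $v_j$ in its $2^n$ characters, whose coefficients have modulus at most one. By (9) this line has norm at most $\varepsilon$.

For the other two lines we average the squared norm over $z$, so that $\tau(x)+z$ is uniform for each $x$. By Cauchy–Schwarz, the second line contributes at most

$$\sum_j\|Sw_j\|^2\,\|A_Qv-Uv\|^2\le\varepsilon^2.$$

In the third line only one term is present at each site, so it contributes at most $\frac2K\sum_k\|d_k\|^2\le8\varepsilon^2$.

Hence some $z$ satisfies

$$\|F\sigma_z-\lambda\sigma_z\|=\|S\sigma_z-\sigma_z\|\le(2+\sqrt8)\,\varepsilon<5\varepsilon.$$

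Every sequence of sizes has a subsequence on which this holds. The upper limit of the minimum in (2) is therefore at most $5\varepsilon$. Since $\varepsilon$ was arbitrary, the theorem is proved.

## 7 Comparison with the Disordered Model

Let $f_N(T)=-\frac TN\log\sum_\sigma e^{-H(\sigma)/T}$ be the free energy density.

For the deterministic models, start from a ground state $\sigma$ and flip each spin independently with probability $p$. The mean energy is

$$(1-2p)^2H(\sigma)+4p(1-p)\,\mathrm{Tr}(J-1)^2\le8pN+o(N).$$

Here we have used (3), $\mathrm{Tr}\,J^2\le N$ and $\mathrm{Tr}\,J=O(\sqrt N)$. The Gibbs variational principle, optimized over $p$, gives for every $T>0$

$$\limsup_{N\to\infty}f_N(T)\le-T\log\big(1+e^{-8/T}\big)<0. \tag{14}$$

In the random orthogonal model, $J=2\mathsf P-1$, where $\mathsf P$ projects on a uniformly random subspace of dimension $\lfloor N/2\rfloor$. We recall its annealed bound, computed in [1]. For fixed $\sigma$, the variable $H/4N$ has a beta distribution with both parameters $N/4+O(1)$. The expected number of configurations of energy density $h$ thus has exponential rate

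$$s(h)=\tfrac14\log\big(4h(4-h)\big).$$

By Markov's inequality, with probability tending to one,

$$\frac1N\min H\ge2-\frac{\sqrt{15}}2-o(1),\qquad f_N(T)\ge f_{\rm ann}(T)-o(1), \tag{15}$$

where $f_{\rm ann}(T)=\min_h[h-Ts(h)]$. The constant $2-\sqrt{15}/2\simeq0.0635$ is the smaller zero of $s$. Moreover $f_{\rm ann}(T)\ge0$ exactly when

$$T\le T_C:=\min_{s(h)>0}\frac h{s(h)}\simeq0.71.$$

This is the crystallization temperature estimated in [1] for prime sizes.

Comparing (3) and (14) with (15), we conclude that *the deterministic and the random models have different ground state energy densities, and different free energy densities for all $0<T\le T_C$, along every sequence of sizes.*

## 8 Conclusions

The sine and cosine models have configurations of vanishing energy density at all large sizes. Primality provides an explicit formula for a crystal, but is not needed for its existence. The identification of their generic ground state energy with that of the random orthogonal model therefore fails in the thermodynamic limit.

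Our proof gives no rate of convergence, and the sizes it needs are very large. It does not conflict with the data of [1], whose ground state searches reached $N=64$. Nor does it bear on the description of the *metastable* phase by the random model.

We have not proved that the free energy of the deterministic models equals $f_{\rm ann}$ at high temperature, as the expansion of [1] indicates. If its limit exists and has this property, then (14) and the analyticity of $f_{\rm ann}$ force an equilibrium transition at a temperature not lower than $T_C$, for generic as well as for prime sizes. Locating this transition and proving that it is of first order are left open.

## Appendix

**The Fourier transform of a chirp.** We prove (5) by the standard combination of Poisson summation and the Fresnel integral (compare [5]).

First let $a$ be smooth with compact support, and put $g(X)=a(X/M)\,e(rX^2/2M+s_MX)$ on $\mathbb R$. Poisson summation gives

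$$F\Psi[a;r,s_M](y)=M^{-1/2}\sum_{Y\equiv y\ (\mathrm{mod}\,M)}\hat g(Y/M).$$

Writing $a$ as a Fourier integral and evaluating the Fresnel integral, we find exactly

$$\hat g(\omega)=\sqrt{\frac M{|r|}}\;e\Big(\frac{\mathrm{sign}\,r}8-\frac{M(\omega-s_M)^2}{2r}\Big)\,a_M\Big(\frac{\omega-s_M}r\Big),$$

where $\hat a_M(\nu)=\hat a(\nu)\,e(-\nu^2/2rM)$. At $\omega=Y/M$ the quadratic phase is

$$-\frac{Y^2}{2rM}+\frac{s_MY}r-\frac{Ms_M^2}{2r}.$$

Moreover $a_M\to a$ in the Schwartz space. This gives (5), with an error tending to zero uniformly in $y$.

Now let $h$ be Riemann integrable and supported in an interval of length $l$. By Cauchy–Schwarz, for any phases,

$$\limsup_{M\to\infty}\|\Psi[h;r,s_M]\|^2\le(l+1)\int|h|^2.$$

The map $F$ is unitary and $a\mapsto a^*$ is an isometry of $L^2(\mathbb R)$. Approximating a step function by smooth functions supported in a fixed interval therefore extends (5) to step functions.

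**A sign function almost invariant under odd dilations.** Property (12) is a statement of Rokhlin lemma type, which we prove directly by Gaussian rounding.

Divide $(0,\frac14)$ into $m$ equal open intervals, and let $\gamma$ take independent standard Gaussian values on them. Extend it to $\mathbb T$ by $\gamma(-t)=\gamma(t)$ and $\gamma(t+\frac12)=-\gamma(t)$, with value zero at the endpoints. Define

$$\psi(t)=\mathrm{sign}\sum_{\beta\in\Phi}\gamma(\beta t),$$

using $\mathrm{sq}(t)$ instead wherever the sum vanishes. This is an even step function. Since every $\beta\in\Phi$ is odd, $\psi(t+\frac12)=-\psi(t)$ almost everywhere.

Fix a positive odd $p$ and an irrational $t$. The points $\beta t$, for $\beta\in\Phi\cup p\Phi$, are inequivalent under reflection and translation by $\frac12$. For large $m$ the values $\gamma(\beta t)$ are thus independent. The sums defining $\psi(t)$ and $\psi(pt)$ are then jointly Gaussian with correlation $1-\delta_p$. By dominated convergence,

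$$\lim_{m\to\infty}\mathbb E\,\|\psi(p\,\cdot)-\psi\|_{L^2}^2=\frac4\pi\arccos(1-\delta_p).$$

By (4), the sum of these quantities over any finite set of $p$ is arbitrarily small for large $P$. Some realization therefore makes all the norms small at once. Negative $p$ are covered because $\psi$ is even, and (12) follows from the triangle inequality.

## References

[1] E. Marinari, G. Parisi and F. Ritort, *Replica field theory for deterministic models (II): a non-random spin glass with glassy behavior*, J. Phys. A **27** (1994) 7647; cond-mat/9406074.

[2] G. Parisi and M. Potters, *Mean-field equations for spin models with orthogonal interaction matrices*, J. Phys. A **28** (1995) 5267.

[3] I. Borsari, S. Graffi and F. Unguendoli, *Ground states for a class of deterministic spin models with glassy behaviour*, cond-mat/9511019.

[4] OpenAI, *Asymptotically minimal maxima of real Littlewood polynomials* and *Ultraflat real Littlewood polynomials*, preprints (2026), github.com/openai/math.

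[5] E. Bombieri and J. Bourgain, *On Kahane's ultraflat polynomials*, J. Eur. Math. Soc. **11** (2009) 627.

[6] N. Pippenger and J. Spencer, *Asymptotic behavior of the chromatic index for hypergraphs*, J. Combin. Theory A **51** (1989) 24.

[7] B. B. Bhattacharya and S. Sen, *High temperature asymptotics of orthogonal mean-field spin glasses*, J. Stat. Phys. **162** (2016) 63.

[8] OpenAI, *All-temperature pressure for orthogonally invariant Ising spin glasses*, preprint (2026), github.com/openai/math.

[9] N. Gorini, C. Jones, D. Kunisky and L. Pesenti, *Universality of first-order methods on random and deterministic matrices*, arXiv:2604.11729.

[10] K.-U. Schmidt, *Asymptotically optimal Boolean functions*, arXiv:1711.08215.

[11] A. Rojas-León, *Equidistribution and independence of Gauss sums*, arXiv:2207.12439.

[12] A. Uhlmann, *The "transition probability" in the state space of a ∗-algebra*, Rep. Math. Phys. **9** (1976) 273.

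[13] R. T. Powers and E. Størmer, *Free states of the canonical anticommutation relations*, Commun. Math. Phys. **16** (1970) 1.
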